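# A one-identity proof of generic identifiability for stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allman, Matias and Rhodes proved that the parameters of the binary stochastic block model with $Q$ groups are generically identifiable from the law of the graph on about $Q^4/16$ nodes. Their exceptional set does not involve the group proportions. We give a half-page, self-contained proof: we compute one expectation, a polynomial in two variables, and read off the parameters by two substitutions. The proof uses $4Q+1$ nodes. It applies, for all group proportions, whenever the connectivity matrix is invertible and has distinct entries on and above the diagonal.

## 1. The theorem and its known proofs

A *parameter* is a pair $(\pi,P)$, where $\pi=(\pi_1,\dots,\pi_Q)$ is a probability vector with positive entries and $P=(p_{ql})$ is a symmetric $Q\times Q$ matrix with entries in $[0,1]$. The nodes receive independent hidden labels $Z_i$ with law $\pi$. Given the labels, the edge variables $X_{ij}=X_{ji}$, $i<j$, are independent Bernoulli variables with means $p_{Z_iZ_j}$.

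A parameter is *identifiable from $n$ nodes* if every $Q$-group parameter that gives the same law to $(X_{ij})_{1\le i<j\le n}$ differs from it only by a permutation of the labels. The competing parameter is not assumed to be generic.

The main theorem of Allman, Matias and Rhodes is the following.

**Theorem A** ([2, Theorem 2]). *Let $Q\ge3$ and $m\ge 2Q+\lfloor Q^2/4\rfloor$. There is a nonzero polynomial $h$ in the variables $p_{ql}$, $q\le l$, such that every parameter $(\pi,P)$ with $h(P)\neq0$ is identifiable from $m^2$ nodes.*

The bound on $m$ combines the even and odd cases of [2]. The statement displayed there says that identifiability holds generically, and still holds generically when $\pi$ is fixed. The authors prove, and point out immediately afterwards, that the generic aspect "concerns only the part of the parameter space with the connectivities". Theorem A includes this. We call the version in which the exceptional set of matrices may depend on $\pi$ the *weak form*.

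### Previous proofs

- **The original proof** [2] extends the case $Q=2$ from [1]. It uses Kruskal's theorem on three-way arrays, a rank computation based on the Erdős–Gallai theorem, and a construction of three edge-disjoint subgraphs. Becker and Holzmann [3] give a version with an explicit rank hypothesis.

- **The simplest proof of the weak form** that I know in the literature is due to Celisse, Daudin and Pierre [5, Theorem 2.1]. They show that $2Q$ nodes suffice if the expected degrees, the coordinates of $P\pi$, are distinct. They recover the degrees from the minors of a Hankel matrix of star probabilities. A Vandermonde factorization then gives $\pi$, and a second factorization, of a matrix of double-star probabilities, gives $P$. Related arguments based on trees are due to Bickel, Chen and Levina [4] and to Gunderson, Bravo-Hermsdorff and Orbanz [7]. Tree probabilities alone cannot prove Theorem A in full (Section 3).

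- **Theorem A also follows from results on step graphons.** Improving on Lovász and Sós [8], Grzesik, Král' and Pikhurko [6, Theorem 1] show that $4Q^2-Q$ nodes suffice whenever the rows of $P$ are distinct, even against arbitrary graphons. Their proof is much longer. It builds several signed combinations of graphs from specially constructed uniquely colourable graphs.

### What is new

**Theorem B.** *Suppose that $\det P\ne0$ and that the entries $p_{ql}$, $q\le l$, are distinct. Then, for every $\pi$, the parameter $(\pi,P)$ is identifiable from $4Q+1$ nodes.*

**Theorem B implies Theorem A.** Let $h$ be $\det P$ times the product of all pairwise differences of the variables $p_{ql}$, $q\le l$. Each factor is a nonzero polynomial, so $h\ne0$. Moreover $m^2\ge4Q^2\ge4Q+1$, and the law on $m^2$ nodes determines the law on fewer nodes.

The main contribution is the proof of Theorem B. It needs only the alternating property of determinants and the fact that a nonzero polynomial determines its roots. To my knowledge, it also gives the first bound linear in $Q$ under a generic condition on $P$ alone.

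Three ideas have precedents:

- Expectations of products $\prod(t-X_{ij})$ appear in [2, Proposition 3], for the affiliation model.
- A signed combination of graphs that forces nodes into different groups is the main tool of [6, Lemma 5].
- Combinations that force two nodes into the same group are the *contractors* of Lovász and Szegedy [9].

Here a product of four determinants does both kinds of forcing. No result from these papers is used.

## 2. Proof of Theorem B

Split the nodes into four ordered lists $A,B,C,D$ of length $Q$ and one extra node $w$. Let $v$ be the first node of $A$, and let $A^*$ be the list $A$ with $v$ replaced by $w$. For disjoint lists $I,J$, write $X_{IJ}=(X_{ij})_{i\in I,\,j\in J}$. Put

$$
\Delta=\det X_{AB}\,\det X_{BC}\,\det X_{CD}\,\det X_{DA^*}.
$$

The law of the graph determines the polynomial

$$
F(s,t)=\mathbb E\Big[\Delta\prod_{c\in C}\Big((s-X_{vc})\prod_{a\in A\setminus\{v\}}(t-X_{ac})\Big)\Big].
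$$

**Step 1: the identity.** Let $f_q(x)=\prod_{l=1}^Q(x-p_{ql})$, the monic polynomial whose roots are the entries of row $q$. Let $\rho=Q!\,\pi_1\cdots\pi_Q$, the probability that $Q$ given nodes have distinct labels. We claim that, for every parameter,

$$
F(s,t)=\kappa\sum_{q=1}^Q\pi_q\,f_q(s)\prod_{k\ne q}f_k(t),
\qquad \kappa=\frac{(\rho\det P)^4}{Q}.
\tag{1}
$$

No monomial inside the expectation contains an edge twice, and the edges are independent given the labels. So we may replace each $X_{ij}$ by $p_{Z_iZ_j}$.

If one of the five lists repeats a label, then one of the determinants has two equal rows or columns and vanishes. Otherwise each list carries every label exactly once, which forces $Z_v=Z_w$. Each determinant then equals $\det P$ times the signs of the label permutations of its two lists. Since $A$ and $A^*$ have the same permutation, the signs cancel in pairs, and $\Delta$ becomes $(\det P)^4$.

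This second case occurs together with $Z_v=Z_w=q$ with probability $\rho^4\cdot\frac1Q\cdot\pi_q$. The product over $C$ then becomes $f_q(s)\prod_{k\ne q}f_k(t)$. Summing over $q$ proves (1).

**Step 2: two substitutions.** Let $(\pi',P')$ be any parameter that gives the same law, and mark its quantities with primes. Both parameters satisfy (1), with the same $F$.

*Put $s=t$.* Since $\sum_q\pi_q=1$,

$$
F(t,t)=\kappa\prod_{q=1}^Q\prod_{l=1}^Q(t-p_{ql}),
$$

and likewise with primes. Hence $\kappa'=\kappa\neq0$, and $P'$ has the same entries as $P$, counted with multiplicity. Each of the $Q$ values $p_{qq}$ occurs just once, so it lies on the diagonal of the symmetric matrix $P'$. Relabel $(\pi',P')$ so that $p'_{qq}=p_{qq}$ for all $q$.

*Put $t=p_{qq}$.* In both matrices this value occurs in row $q$ and in no other row. So exactly one term of (1) survives:

$$
F(s,p_{qq})=\kappa\,\pi_q\,f_q(s)\prod_{k\ne q}f_k(p_{qq})\not\equiv0,
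\tag{2}
$$

and likewise with primes. As $f_q$ and $f'_q$ are monic, $f'_q=f_q$ for all $q$. Then (2) gives $\pi'_q=\pi_q$.

Finally, let $q\ne l$. The number $p'_{ql}=p'_{lq}$ is a root of both $f'_q=f_q$ and $f'_l=f_l$. By distinctness, the only value common to rows $q$ and $l$ of $P$ is $p_{ql}$. Hence $P'=P$. $\qquad\blacksquare$

## 3. Comparison with the degree method

Nothing in this section is needed for the proof above.

The proofs in [2] and [5] both have to take a finite mixture apart, by Kruskal's theorem in one case and by solving a moment problem in the other. In Section 2, the determinants discard every labelling except those with one node of each group in each list. The entries of $P$ then appear directly as the roots of an observable polynomial. No rank or linear independence statement has to be proved, and no matrix is inverted.

### Trees do not give the full theorem

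**Proposition.** *There is a nonempty open set of symmetric matrices $P$ with the following property. For some $\pi$, every fixed forest has the same probability of being contained in the graph under $(\pi,P)$ as under a single Erdős–Rényi model.*

*Proof.* Consider the invertible symmetric matrices $P$ with entries in $(0,1)$ for which $P^{-1}\mathbf 1$ has positive coordinates. They form an open set, which contains $(\mathrm{Id}+\mathbf 1\mathbf 1^{\mathsf T})/4$.

For such a $P$, choose $\gamma>0$ so that $\pi=\gamma P^{-1}\mathbf 1$ is a probability vector. Then $\sum_l p_{ql}\pi_l=\gamma$ for every $q$. Sum over the label of one leaf at a time. This shows that a given forest with $e$ edges is contained in the graph with probability $\gamma^e$, as it is when all connectivities equal $\gamma$. $\blacksquare$

No nonzero polynomial vanishes on a nonempty open set. So these probabilities cannot yield Theorem A, whatever $h$ is chosen. For example, take

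$$
\pi=\Big(\frac13,\frac13,\frac13\Big),\qquad
P=\frac1{10}\begin{pmatrix}6&1&2\\1&5&3\\2&3&4\end{pmatrix}.
$$

All expected degrees equal $0.3$, so the statistics of [5] cannot distinguish this model from an Erdős–Rényi graph. Theorem B identifies it from $13$ nodes, because $\det P=0.054$ and the six connectivities are distinct. For $Q=3$, the bound in [2] is $64$ nodes and the bound in [6] is $33$.

### A shorter degree argument for the weak form

If only the weak form is wanted, the argument of [5] can also be shortened, at the cost of using $4Q$ nodes. The idea here is theirs.

Suppose that the coordinates of $d=P\pi$ are distinct and nonzero. For each fixed $\pi$, this excludes finitely many hyperplanes of matrices. Put

$$
\nu=\sum_{q,l}\pi_q\pi_l\,p_{ql}\,\delta_{(d_q,d_l)}.
$$

Then $\int x^ay^b\,d\nu$ is the probability that the graph contains a given double star, with $a$ leaves at one centre and $b$ at the other. The law on $4Q$ nodes determines these moments for $a,b<2Q$. For a competing parameter, Lagrange interpolation at the at most $2Q$ points $d_q,d'_q$ therefore gives $\nu'=\nu$. The first marginal, $\sum_q\pi_qd_q\delta_{d_q}$, has $Q$ atoms. So after relabelling $d'=d$ and $\pi'=\pi$, and then $\nu'=\nu$ gives $P'=P$.

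### Scope

The result of [5] uses fewer nodes than Theorem B when the expected degrees are distinct, and the result of [6] covers non-generic matrices that Theorem B excludes. The bound $4Q+1$ is not claimed to be optimal. The separate results of [2] on affiliation and weighted models are not treated here.

## References

1. E. S. Allman, C. Matias and J. A. Rhodes, Identifiability of parameters in latent structure models with many observed variables, *Ann. Statist.* 37 (2009), 3099–3132.
2. E. S. Allman, C. Matias and J. A. Rhodes, Parameter identifiability in a class of random graph mixture models, *J. Statist. Plann. Inference* 141 (2011), 1719–1736. arXiv:1006.0826.
3. A.-K. Becker and H. Holzmann, Nonparametric identification in the dynamic stochastic block model, arXiv:1811.00934.
4. P. J. Bickel, A. Chen and E. Levina, The method of moments and degree distributions for network models, *Ann. Statist.* 39 (2011), 2280–2301. arXiv:1202.5101.
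5. A. Celisse, J.-J. Daudin and L. Pierre, Consistency of maximum-likelihood and variational estimators in the stochastic block model, *Electron. J. Stat.* 6 (2012), 1847–1899. arXiv:1105.3288.
6. A. Grzesik, D. Král' and O. Pikhurko, Forcing generalized quasirandom graphs efficiently, arXiv:2303.04041.
7. L. M. Gunderson, G. Bravo-Hermsdorff and P. Orbanz, The graph pencil method: mapping subgraph densities to stochastic block models, *NeurIPS* 2023. arXiv:2402.00188.
8. L. Lovász and V. T. Sós, Generalized quasirandom graphs, *J. Combin. Theory Ser. B* 98 (2008), 146–163.
9. L. Lovász and B. Szegedy, Contractors and connectors of graph algebras, arXiv:math/0505162.

Theorem and lemma numbers refer to the arXiv versions.
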